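\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\title{\bf The golden ratio bound for sorting ordered sets,\\ up to an additive term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that a finite ordered set $P$ with $e(P)$ linear extensions can be
sorted with $\log_\varphi e(P)$ comparisons, where $\varphi$ is the golden ratio. We
prove this up to one extra comparison for each element outside a union of two chains.
The same method gives a bound that contains Linial's theorem for width two and improves
Fredman's bound $\log_2e(P)+2n$. We also prove that binary insertion in random order
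sorts every ordered set with at most $2\log_2e(P)$ expected comparisons.
\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite. Let $P=(V,\leq)$ be one, with $n$ elements.
We view a \emph{linear extension} of $P$ as a listing of $V$ in which $x$ comes before
$y$ whenever $x<y$. The set of these listings is $\LL(P)$ and their number is $e(P)$.
A subset $S$ of $V$ carries the induced order, so $e(S)$ is defined too, with
$e(\emptyset)=1$. The \emph{width} of an ordered set is the size of its largest antichain.

In \emph{sorting under partial information}, one member of $\LL(P)$ is hidden. We must
identify it by successive comparisons, each of which tells us whether $x\prec y$, that
is, whether $x$ comes before $y$. Let $C(P)$ be the least number of comparisons that
always suffices. Clearly $C(P)\geq\log_2e(P)$. How much larger can $C(P)$ be?

There are two classical answers. Fredman~\cite{fr} proved that
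\begin{equation}\label{fredman}
C(P)\leq \log_2e(P)+2n .
\end{equation}
Linial~\cite{li} proved that, if $P$ has width two and $\varphi=(1+\sqrt5)/2$, then
\begin{equation}\label{golden}
C(P)\leq\log_\varphi e(P)=(1.4404\ldots)\log_2e(P).
\end{equation}
The base $\varphi$ is best possible. Indeed, order $x_1,\ldots,x_n$ by $x_i<x_j$ when
$j\geq i+2$. Then $C(P)=n-1$, while $e(P)$ is a Fibonacci number of order $\varphi^n$.
Inequality~\eqref{golden} is conjectured for all ordered sets. It would follow from
Peczarski's Gold Partition Conjecture, which is known for width two and for
semiorders~\cite{pe}, for $6$-thin ordered sets~\cite{pe2}, and up to fourteen
elements~\cite{gu}.

The usual route to a general bound is a \emph{balanced pair}, that is, a comparison both
of whose answers eliminate a fixed proportion of the linear extensions. Kahn and
Saks~\cite{ks} obtained $C(P)\leq2.177\log_2e(P)$ in this way. Brightwell, Felsner and
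Trotter~\cite{bft} lowered the constant to $2.143$, and a further very small gain was made
in~\cite{acpp}. The 1/3-2/3 Conjecture asks for the proportion $1/3$. For a long time it
was known only in special classes, such as the $N$-free ordered sets treated by
Zaguia~\cite{za}. Computer-assisted proofs have now been announced by Heilman, by Aires,
Bai, Chan and Heilman, and by Aguilera; see~\cite{ag,dm}. The best proportion reported
in~\cite{dm} gives $C(P)\leq1.7072\log_2e(P)$. Iterating a bound on this proportion
cannot prove~\eqref{golden}, since the examples in~\cite{dm} keep the resulting constant
above $1.615$.

In this paper we charge whole sequences of comparisons at once, and so do not need a
balanced pair to exist. The main theorem is as follows.

\begin{theorem}\label{main}
Let $P=(V,\leq)$ be an ordered set, let $F\subseteq V$ have width at most two, and put
$d=|V\setminus F|$. Then
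\begin{enumerate}[(i)]
\item $C(P)\leq\log_\varphi e(P)+d$;
\item $C(P)\leq\log_\varphi e(F)+\log_2\dfrac{e(P)}{e(F)}+d\log_2(2\varphi)$;
\item $C(P)\leq\log_2e(P)+d\log_23$, if $F$ is a chain.
\end{enumerate}
\end{theorem}

For $F=V$, both (i) and (ii) are Linial's theorem. Since $\log_2(2\varphi)<1.695$ and
$\log_23<1.585$, both (ii) with $F=\emptyset$ and (iii) improve~\eqref{fredman} for every
nonempty ordered set. Part (ii) also proves~\eqref{golden} itself whenever
$e(P)\geq15^{d}e(F)$. Part (i) has the following consequence.

\begin{corollary}\label{cor}
Every ordered set satisfies $C(P)\leq1.877\log_2e(P)$.
\end{corollary}

We do not prove~\eqref{golden} in general, and the constant in Corollary~\ref{cor} is
larger than the computer-assisted $1.7072$. To our knowledge it is the smallest obtained
without a computer. Theorem~\ref{main} does improve on $1.7072\log_2e(P)$ when
$d<0.266\log_2e(P)$, and also when $F$ is a chain and $d<0.446\log_2e(P)$.

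The strategies behind Theorem~\ref{main} evaluate sums over linear extensions, and we do
not claim that they are efficient. Kahn and Kim~\cite{kk} were the first to achieve
$O(\log e(P))$ comparisons in deterministic polynomial time. Faster and simpler algorithms,
built on chain decompositions, heaps or finger search, appear in~\cite{cfjjm,hh,hr}. Our
second theorem shows that a textbook algorithm already achieves this order, with a small
constant. By \emph{random insertion} we mean the following procedure. Take the elements in
uniformly random order. Insert each into the sorted list of the earlier ones, by binary
search among the places that $P$ allows. Given the relation $\leq$ as a matrix, this takes
$O(n^2)$ operations.

\begin{theorem}\label{random}
For every ordered set $P$ and every hidden linear extension, the number $T$ of comparisons
made by random insertion satisfies
\[
\E\,2^{T/2}\leq e(P)\qquad\text{and}\qquad
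\E\,T\leq\min\{2\log_2e(P),\ \log_2e(P)+2n\}.
\]
Moreover, some fixed order of insertion uses at most $4\log_2e(P)$ comparisons for every
hidden linear extension.
\end{theorem}

The proof of Theorem~\ref{main} combines Fredman's insertion by weighted
search~\cite{fr} with the exchange of incomparable elements used in~\cite{li,za}. As is
common in work on balanced pairs (see~\cite{pe,ag}), we list the elements in their
majority order. The new point is a weight on linear extensions that pays for a comparison
whenever an exchange is obstructed. Theorem~\ref{random} is a backwards analysis based on
an inequality of Edelman, Hibi and Stanley~\cite{ehs}.

\section{Proof of Theorem~\ref{main}}

We shall sort $F$ first and insert the other elements afterwards. We begin with the second
stage. Two standard facts are used without comment. Every linear extension of a subset is
the restriction of a linear extension of the whole ordered set. Exchanging two adjacent
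incomparable elements of a linear extension gives another one. We also use
$\varphi^{-1}+\varphi^{-2}=1$.

For a listing $L$ of $V$ and $S\subseteq V$, let $\nu_S(L)$ be the number of pairs of
adjacent elements of $L$ that both lie outside $S$. For an ordered set $Q$ on $V$ put
\[
\Phi_\gamma(Q,S):=\sum_{L\in\LL(Q)}\gamma^{\nu_S(L)} .
\]

\begin{lemma}\label{insert}
Let $Q$ be an ordered set on $V$ and let $S$ be a chain of $Q$, possibly empty. Then
\begin{enumerate}[(a)]
\item $C(Q)\leq\log_\varphi\Phi_\varphi(Q,S)$;
\item $C(Q)\leq|V\setminus S|+\log_2\Phi_\gamma(Q,S)$ for every $\gamma\geq3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (a) put $\gamma=\varphi$. We use induction on $|V\setminus S|$. If $S=V$, both
sides are $0$. Otherwise write $S$ as $y_1<\cdots<y_m$, choose $x\notin S$, and put
$S'=S\cup\{x\}$.

The \emph{place} of $L\in\LL(Q)$ is the number of elements of $S$ that precede $x$ in $L$.
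The places that occur form an interval $[l,r]$ of integers, and $y_j$ is incomparable to
$x$ for $l<j\leq r$. Comparing $x$ with $y_j$ tells us whether the place is at least $j$.
For $l\leq i\leq k\leq r$, let $Q[i,k]$ be the extension of $Q$ whose linear extensions are
those with place in $[i,k]$. Note that $S'$ is a chain of $Q[j,j]$. Put
\[
z(L)=\gamma^{\nu_{S'}(L)},\qquad
Z_j=\sum_{L\text{ of place }j}z(L)=\Phi_\gamma(Q[j,j],S').
\]
Let $\lambda(L)=1$ if $x$ is immediately preceded in $L$ by an element outside $S$, and let
$\lambda(L)=0$ otherwise. Define $\rho(L)$ in the same way, with ``followed'' for
``preceded''. Then
\begin{equation}\label{parent}
\Phi_\gamma(Q,S)=\sum_{L\in\LL(Q)}z(L)\,\gamma^{\lambda(L)+\rho(L)}.
\end{equation}
If $L$ has place $j<r$ and $\rho(L)=0$, then $x$ is immediately followed by $y_{j+1}$.
Exchanging these two elements does not change $\nu_{S'}$. Hence:
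\begin{itemize}
\item[($*$)] for $l\leq j<r$, this exchange is a bijection, preserving $z$, from the
extensions of place $j$ with $\rho=0$ onto those of place $j+1$ with $\lambda=0$.
\end{itemize}

\emph{Part (a).} For $l\leq i\leq k\leq r$ define
\[
W[i,k]=\sum_{j=i}^{k}\ \sum_{L\text{ of place }j}
z(L)\,\varphi^{\lambda(L)\mathbf 1_{j>i}+\rho(L)\mathbf 1_{j<k}} .
\]
Then $W[j,j]=Z_j$, and $W[l,r]\leq\Phi_\varphi(Q,S)$ by~\eqref{parent}. Comparing terms,
we also have
\begin{equation}\label{superW}
W[i,j]+W[j+1,k]\leq W[i,k]\qquad(i\leq j<k).
\end{equation}

Let $j\in[i,k]$ and put $\varepsilon=\mathbf 1_{j>i}+\mathbf 1_{j<k}$. Take $L$ of place
$j$, and let $b$ be the exponent of $\varphi$ that it receives in $W[i,k]$. By~($*$), $L$ has
$\varepsilon-b$ partners whose places are $j\pm1$ and lie in $[i,k]$. Each partner
contributes at least $z(L)$ to $W[i,k]$, and different $L$ have different partners. Now
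$\varphi^b+\varepsilon-b\geq\varphi^\varepsilon$ for $0\leq b\leq\varepsilon\leq2$, because
$2\geq\varphi$, $3\geq\varphi^2$ and $\varphi+1=\varphi^2$. Summing over $L$ gives
\begin{equation}\label{single}
\varphi^{\varepsilon}\,W[j,j]\leq W[i,k].
\end{equation}

We prove $C(Q[i,k])\leq\log_\varphi W[i,k]$ by a second induction, on $k-i$. The case $i=k$
is the first induction hypothesis. Let $i<k$ and $W=W[i,k]$. Take the least $j\in[i,k]$
with $W[i,j]>W/\varphi^2$.

Suppose that $j<k$ and $W[i,j]\leq W/\varphi$. By~\eqref{superW} we also have
$W[j+1,k]\leq W/\varphi$. We compare $x$ with $y_{j+1}$ and apply induction.

In the remaining case, $W[j+1,k]\leq W/\varphi^2$ if $j<k$, again by~\eqref{superW}. Also
$W[i,j-1]\leq W/\varphi^2$ if $j>i$, by the choice of $j$. We compare $x$ with $y_j$ if
$j>i$, and with $y_{j+1}$ if $j<k$. These $\varepsilon\leq2$ comparisons leave one of the
intervals $[i,j-1]$, $[j,j]$, $[j+1,k]$. By the two bounds just given and~\eqref{single},
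its weight is at most $W/\varphi^{\varepsilon}$. Induction applies again, and (a) follows.

\emph{Part (b).} If $l=r$, then $S'$ is already a chain and $Z_l\leq\Phi_\gamma(Q,S)$, so we
are done by induction. Let $l<r$. We use a standard bisection for alphabetic search trees
(compare~\cite{gm,ckp}). Choose real numbers $p_l<\cdots<p_r$ with
$p_{j+1}-p_j=\max\{Z_j,Z_{j+1}\}$, and put $M=p_r-p_l$. Starting from $[p_l,p_r]$,
repeatedly halve the current interval, assigning the midpoint to the left half. Keep the
half that contains $p_j$, where $j$ is the hidden place. Each halving needs at most one
comparison. Once the length is less than $Z_j$, no other point $p_i$ remains. Since
$M\geq Z_j$, we find $j$ with at most $1+\log_2(M/Z_j)$ comparisons. By induction, a further
$|V\setminus S|-1+\log_2Z_j$ suffice. Therefore
\[
C(Q)\leq|V\setminus S|+\log_2M .
\]

It remains to bound $M$. Let $T_j$ be the common total $z$-weight of the two sets in~($*$).
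As $T_j\leq\min\{Z_j,Z_{j+1}\}$, we have
\begin{align*}
\max\{Z_j,Z_{j+1}\}&\leq\left(Z_j-\tfrac12T_j\right)+\left(Z_{j+1}-\tfrac12T_j\right)\\
&=\sum_{L\text{ of place }j}z(L)\frac{1+\rho(L)}2
+\sum_{L\text{ of place }j+1}z(L)\frac{1+\lambda(L)}2 .
\end{align*}
Sum over $l\leq j<r$, and use $1+b/2\leq\gamma^b$ for $b=0,1,2$. With~\eqref{parent} this
gives
\[
M\leq\sum_{L\in\LL(Q)}z(L)\left(1+\frac{\lambda(L)+\rho(L)}2\right)\leq\Phi_\gamma(Q,S).
\qedhere
\]
\end{proof}

Call a set of integers \emph{sparse} if no two of its members are consecutive.

\begin{lemma}\label{sparse}
A finite set $U$ of integers has at least $\varphi^{|U|}$ sparse subsets.
\end{lemma}

\begin{proof}
This is clear for $|U|\leq1$. Otherwise, by induction, at least $\varphi^{|U|-1}$ sparse
subsets omit the largest member of $U$, and at least $\varphi^{|U|-2}$ contain it.
\end{proof}

With these two lemmas we can turn to the first stage.

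\begin{proof}[Proof of Theorem~\ref{main}]
Part (iii) is Lemma~\ref{insert}(b) with $S=F$ and $\gamma=3/2$, since $\nu_F(L)\leq d$.
We prove (i) and (ii) together, taking
\[
(\theta,D)=(1,0)\ \text{ for (i)},\qquad(\theta,D)=(\log_2\varphi,\,d)\ \text{ for (ii)}.
\]

Put $N=|F|$. For $L\in\LL(P)$ and $1\leq i<N$, \emph{gap $i$} of $L$ is the set of elements
listed between the $i$th and the $(i+1)$st member of $F$. Let $g_t(L)$ be the number of
indices $i>t$ for which gap $i$ is nonempty. For $\A\subseteq\LL(F)$ define
\[
W_t(\A)=\sum_{\substack{L\in\LL(P)\\ L|_F\in\A}}\varphi^{\nu_F(L)+g_t(L)},
\qquad G_t(\A)=W_t(\A)^{\theta}\,|\A|^{1-\theta},
\]
with $G_t(\emptyset)=0$. The function $G_t$ increases with $\A$. By H\"older's inequality,
\begin{equation}\label{superG}
G_t(\A)+G_t(\A')\leq G_t(\A\cup\A')\qquad\text{for disjoint }\A,\A'.
\end{equation}

\noindent\textbf{Claim.} \emph{Let $R$ be an order on $F$ that extends the one induced by
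$P$. Suppose that all members of $\LL(R)$ agree in their first $t$ terms, where
$0\leq t\leq N$. If the restriction of the hidden extension to $F$ is known to lie in
$\LL(R)$, then the hidden extension can be found with at most
$D+\log_\varphi G_t(\LL(R))$ comparisons.}

\medskip

We first derive the theorem from the Claim. In any $L$, the $d$ elements outside $F$ form
$d-\nu_F(L)$ maximal runs, and each nonempty gap is such a run. Hence
$\nu_F(L)+g_0(L)\leq d$, and
\[
G_0(\LL(F))\leq\left(\varphi^d e(P)\right)^\theta e(F)^{1-\theta}.
\]
The Claim, applied to the induced order and $t=0$, now gives
\[
C(P)\leq D+\theta d+\theta\log_\varphi e(P)+(1-\theta)\log_\varphi e(F).
\]
For our two choices of $(\theta,D)$, this is (i) and (ii).

We prove the Claim by induction on $e(R)$. Write $G=G_t(\LL(R))$. Suppose first that $R$ is
a chain, and let $Q$ be the ordered set generated by $P$ and $R$. Then
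$\Phi_\varphi(Q,F)^\theta\leq G$, and the Claim follows from Lemma~\ref{insert} with
$\gamma=\varphi$: use part (a) for (i) and part (b) for (ii).

Now assume that $R$ is not a chain. It is enough to make comparisons within $F$ so that the
following holds. Whenever we stop, after $j$ comparisons say, the resulting order $R'$ has
$e(R')<e(R)$ and
\begin{equation}\label{goal}
G_{p}(\LL(R'))\leq\varphi^{-j}G
\end{equation}
for some $p$ such that all members of $\LL(R')$ agree in their first $p$ terms.
Note that~\eqref{goal} with $p=t$ and $j\geq1$ already implies $e(R')<e(R)$.

For distinct $x,y\in F$, let $[x\prec y]$ be the set of members of $\LL(R)$ that put $x$
before $y$. If $G_t([x\prec y])$ and $G_t([y\prec x])$ are both at most $G/\varphi$, we
compare $x$ with $y$ and stop. So assume that there is no such pair. By~\eqref{superG},
for every pair one of the two values exceeds $G/\varphi$ and the other is less than
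$G/\varphi^2$. Write
\[
x\to y\qquad\text{if}\qquad G_t([y\prec x])<G/\varphi^2 .
\]
This defines a tournament on $F$, and $x\to y$ whenever $x<y$ in $R$.

Suppose that $x\to y\to z\to x$. We compare $x$ with $y$, and $y$ with $z$. Each outcome is
contained in one of $[y\prec x]$, $[z\prec y]$ and $[x\prec z]$. So~\eqref{goal} holds with
$j=2$ and $p=t$.

We may therefore assume that the tournament is transitive. It then lists $F$ as a linear
extension $x_1,\ldots,x_N$ of $R$. Let $i_1<\cdots<i_k$ be the indices $i$ for which $x_i$
and $x_{i+1}$ are incomparable in $R$. We have $k\geq1$, since $R$ is not a chain. We also
have $i_1>t$, since $x_1,\ldots,x_t$ are comparable in $R$ to every element.

Compare $x_{i_j}$ with $x_{i_j+1}$ for $j=1,2,\ldots$ in turn. Stop at the first answer
$x_{i_j+1}\prec x_{i_j}$, or after all $k$ comparisons. The first comparison ensures that
$e(R')<e(R)$. To verify~\eqref{goal} we need one inequality.

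Let $p\geq t$, and let $\A\subseteq\LL(R)$ consist of listings that begin with
$x_1,\ldots,x_p$. Let $I\subseteq\{i_1,\ldots,i_k\}$ consist of indices less than $p$. Form
$\A^I\subseteq\LL(R)$ from the members of $\A$ by exchanging $x_i$ and $x_{i+1}$ for all
$i\in J$, where $J$ ranges over the sparse subsets of $I$. We assert that
\begin{equation}\label{spread}
G_t(\A^I)\geq\varphi^{|I|}\,G_p(\A).
\end{equation}
The set $J$ can be read off from the resulting listing, so
$|\A^I|\geq\varphi^{|I|}|\A|$ by Lemma~\ref{sparse}. Next take $L\in\LL(P)$ with
$L|_F\in\A$, and let $U$ be the set of $i\in I$ for which gap $i$ of $L$ is empty. Since
$t<i<p$ for all $i\in I$,
\[
g_t(L)\geq g_p(L)+|I|-|U| .
\]
For $i\in U$, the elements $x_i$ and $x_{i+1}$ are adjacent in $L$ and incomparable in $P$.
So for each sparse $J\subseteq U$ we can make the exchanges in $L$ itself. The result is a
linear extension of $P$ whose restriction lies in $\A^I$. The positions occupied by $F$ do
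not change, so neither do $\nu_F$ and $g_t$. Different pairs $(L,J)$ give different results.
By Lemma~\ref{sparse}, those obtained from $L$ contribute at least
\[
\varphi^{|U|}\,\varphi^{\nu_F(L)+g_t(L)}\geq\varphi^{|I|}\,\varphi^{\nu_F(L)+g_p(L)}
\]
to $W_t(\A^I)$. Thus $W_t(\A^I)\geq\varphi^{|I|}W_p(\A)$, and~\eqref{spread} follows.

Now put $\A=\LL(R')$. There are three ways to stop.

\emph{All $k$ answers agree with $x_1,\ldots,x_N$.} Then $\A$ consists of this listing
alone. Apply~\eqref{spread} with $p=N$ and $I=\{i_1,\ldots,i_k\}$ to get
$\varphi^kG_N(\A)\leq G$.

\emph{The first disagreement is at step $j\leq2$.} Then
$\A\subseteq[x_{i_j+1}\prec x_{i_j}]$, so $G_t(\A)<G/\varphi^2$.

\emph{The first disagreement is at step $j\geq3$.} Put $p=i_{j-1}$. The earlier answers and
the relations of $R$ give $x_1<\cdots<x_{p+1}$ in $R'$. The elements $x_p$ and $x_{p+1}$ are
incomparable in $R$, which has width at most two. So each $x_s$ with $s>p+1$ is comparable
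in $R$ to one of them, and is necessarily above it. Hence $x_p<x_s$ in $R'$, and every
member of $\A$ begins with $x_1,\ldots,x_p$. Take $I=\{i_1,\ldots,i_{j-2}\}$. The exchanges
that define $\A^I$ do not alter the relative order of $x_{i_j}$ and $x_{i_j+1}$. Therefore,
by~\eqref{spread},
\[
\varphi^{j-2}G_p(\A)\leq G_t(\A^I)\leq G_t([x_{i_j+1}\prec x_{i_j}])<G/\varphi^2 .
\]

In each case~\eqref{goal} holds. This proves the Claim and the theorem.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{random}}

Both results depend on the following inequality of Edelman, Hibi and Stanley~\cite{ehs}
(see also Sidorenko~\cite{si}). We include a proof for completeness.

\begin{lemma}\label{anti}
If $A$ is an antichain of an ordered set $P$, then $\sum_{x\in A}e(P-x)\leq e(P)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\leq1$ being clear. For a minimal element $m$, let $N_m$
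be the set of elements whose only strict lower bound is $m$. Put
$A_m=(A\setminus\{m\})\cup N_m$ if $m\in A$, and $A_m=A$ otherwise. Then $A_m$ is an
antichain of $P-m$. Classifying the linear extensions of each $P-x$ by their first element,
we get
\[
\sum_{x\in A}e(P-x)=\sum_{m\text{ minimal}}\ \sum_{y\in A_m}e(P-m-y)
\leq\sum_{m\text{ minimal}}e(P-m)=e(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A theorem of Greene~\cite{gr} states that the largest size of a union of two chains equals
the minimum of $\sum_i\min\{|A_i|,2\}$ over all partitions of $V$ into antichains $A_i$.
Take $F$ and a partition attaining this value. Then $d=\sum_i\max\{|A_i|-2,0\}$.

Lemma~\ref{anti} and induction on $n$ give $e(P)\geq\prod_i|A_i|!$ for every partition into
antichains, an inequality of Bochkov and Petrov~\cite{bp}. Moreover $k!\geq24^{(k-2)/2}$ for
all $k\geq2$. This is checked directly for $k\leq4$, and then follows from $5>\sqrt{24}$.
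Hence $e(P)\geq24^{d/2}$. By Theorem~\ref{main}(i),
\[
C(P)\leq\left(\frac1{\log_2\varphi}+\frac2{\log_224}\right)\log_2e(P)
\leq1.877\log_2e(P).\qedhere
\]
\end{proof}

Fix the hidden extension $L$. Let $x\in S\subseteq V$. In the restriction $L|_S$, let $a$ be
the length of the longest run of elements incomparable to $x$ that ends immediately before
$x$. Let $b$ be the length of the longest such run that starts immediately after $x$. Define
\[
\ell_S(x):=1+\frac{a+b}2 .
\]

\begin{lemma}\label{windows}
For every nonempty $S\subseteq V$ we have
$\sum_{x\in S}\ell_S(x)\,e(S-x)\leq|S|\,e(S)$.
\end{lemma}

\begin{proof}
For $1\leq t\leq|S|$, let $A_t$ be the set of minimal elements among the last $t$ terms of
$L|_S$. Let $B_t$ be the set of maximal elements among its first $t$ terms. With $a$ and $b$
as above, $x$ lies in $A_t$ for exactly $1+a$ values of $t$, and in $B_t$ for exactly $1+b$
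values. Add the inequalities of Lemma~\ref{anti} for these $2|S|$ antichains of $S$, and
divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
For $S\subseteq V$, let $v_1,\ldots,v_{|S|}$ be a uniformly random ordering of $S$, and put
\[
\Pi_S=\prod_{t=1}^{|S|}\ell_{\{v_1,\ldots,v_t\}}(v_t),\qquad\Pi_\emptyset=1.
\]
Condition on the last element. By induction on $|S|$ and Lemma~\ref{windows},
\begin{equation}\label{product}
\E\,\Pi_S=\frac1{|S|}\sum_{x\in S}\ell_S(x)\,\E\,\Pi_{S-x}
\leq\frac1{|S|}\sum_{x\in S}\ell_S(x)\,e(S-x)\leq e(S).
\end{equation}

When $x$ is inserted into the sorted list of $S-x$, the number of places that $P$ allows is
$w=a+b+1=2\ell-1$, where $\ell=\ell_S(x)$. Binary search uses $c\leq\lceil\log_2w\rceil$
comparisons. If $w\geq2$, then
\[
2^c\leq2(w-1)=4(\ell-1)\leq\min\{\ell^2,4\ell\}.
\]
The bound $2^c\leq\min\{\ell^2,4\ell\}$ also holds for $w=1$. Multiplying over all
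insertions gives $2^{T/2}\leq\Pi_V$ and $2^T\leq4^n\Pi_V$. The bounds on $\E\,2^{T/2}$ and
$\E\,T$ now follow from~\eqref{product} and Jensen's inequality.

Finally, write $T(L)$ to show the dependence on the hidden extension. We have
$\E\sum_{L\in\LL(P)}2^{T(L)/2}\leq e(P)^2$. So for some order of insertion this sum is at most
$e(P)^2$. For that order, $T(L)\leq4\log_2e(P)$ for every $L$.
\end{proof}

\end{document}
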